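# Green functions with a pole along a complex subspace: short proofs and a counterexample

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Lárusson and Sigurdsson on the pluricomplex Green function with a pole along a complex subspace makes four assertions. We give short direct proofs of the first three. The fourth says that strong boundary barriers force the discontinuities to form a pluripolar set, and its original proof is known to have a gap. We show that it is false, even for a line in $\mathbb C^2$, so the theorem cannot be proved at full strength. In its place we prove continuity everywhere under either of two boundary conditions, which cover strongly pseudoconvex domains and convex domains.

## 1. Introduction

Throughout, $Y$ is a connected Stein manifold, $X\Subset Y$ is a domain, $B\neq Y$ is a closed complex subspace of $Y$, and $A=B\cap X$. Write $\nu_u$ for the Lelong number of a plurisubharmonic function $u$. Put $\nu_A=\nu_{\log|f|}$, where the components of $f=(f_1,\dots,f_m)$ locally generate the ideal sheaf of $A$. The *Green function with a pole along* $A$ is
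$$
G_A=\sup\mathcal F_A,\qquad \mathcal F_A=\{u\in\operatorname{PSH}(X)\,;\ u\le0,\ \nu_u\ge\nu_A\}.
$$
A *strong barrier* at $p\in\partial X$ is a function $v\in\operatorname{PSH}(X)$ that tends to $0$ at $p$ and has negative supremum outside each neighbourhood of $p$. Bounded domains in $\mathbb C^n$ with a strong barrier at every boundary point are the B-regular domains of Sibony [12].

For a single pole, $G_A$ goes back to Klimek [5], and its continuity on hyperconvex domains to Demailly [3]. Lelong [9] treated finitely many poles. The general definition is due to Lárusson and Sigurdsson [7], and a variant was studied by Rashkovskii and Sigurdsson [11]. The Main Theorem of [7] consists of the following assertions.

* **(A)** We have $\nu_{G_A}=\nu_A$, and on $X\setminus A$ the function $G_A$ is locally bounded and maximal.
* **(B)** The function $G_A$ has limit $0$ at each point of $\partial X\setminus B$ that admits a strong barrier.
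* **(C)** When $A$ is a divisor, $i\partial\bar\partial G_A\ge\pi[A]$, where $[A]$ is its current of integration.
* **(D)** When $B$ is a principal divisor and all points of $\partial X$ admit strong barriers, the discontinuities of $G_A$ form a pluripolar set.

The proof of (D) in [7] compares two functions that are both unbounded near $\partial X\cap B$, and the erratum [8] records that this step is unjustified. Nguyen [10] then proved continuity for certain unions of hyperplanes, and gave a discontinuous example on a domain that is not B-regular. Recently Dao, Nguyen and Tran [2] proved continuity for reduced principal divisors on B-regular domains with a suitable inward deformation, convex ones in particular. Their proof glues analytic discs. Our account of [8] and [10] follows [2]. As far as we know, (D) itself has remained undecided.

**Main Theorem.** *Assertions* (A), (B) *and* (C) *hold.*

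*Assertion* (D) *is false. There are a bounded domain $X\subset\mathbb C^2$ with a strong barrier at every boundary point, and a complex line $B$, such that $G_A$ is discontinuous on a set of positive Lebesgue measure.*

*The function $G_A:X\to[-\infty,0]$ is continuous if $X$ is strongly pseudoconvex and $B$ is arbitrary, or if $X$ is a convex domain in $\mathbb C^n$ and $B$ is a principal divisor.*

Section 2 proves (A), (B) and (C). The original arguments for these were already fairly short, so the simplification is modest. For (A) we follow [7], and we prove the one fact quoted there from [6]. For (B) a single explicit member of $\mathcal F_A$ replaces a gluing. For (C) we need neither the Kobayashi distance nor extension across sets of codimension two.

Section 3 contains the counterexample. Section 4 proves the continuity statements in greater generality. We use no disc functionals, no Monge–Ampère theory and no solution of a Dirichlet problem.

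## 2. Lelong numbers, maximality and boundary limits

Our tool is the Schwarz lemma. If $u\le0$ is plurisubharmonic on the ball $|z-a|<r$ and $\nu_u(a)\ge\alpha>0$, then
$$
u(z)\le\alpha\log\frac{|z-a|}{r},\tag{2.1}
$$
because $\sup_{|z-a|=t}u$ is a convex function of $\log t$. One consequence is that $\nu_{u\circ\tau}\ge\nu_u\circ\tau$ for every holomorphic map $\tau$.

By Cartan's Theorem A and compactness, there is a holomorphic map $f=(f_1,\dots,f_m):Y\to\mathbb C^m$ whose components generate the ideal of $B$ at every point of $\overline X$. We fix such a map, scaled so that $|f|<1$ on $\overline X$. Then $\log|f|\in\mathcal F_A$, so
$$
\log|f|\le G_A\le0.\tag{2.2}
$$

**2.1. Lemma.** *We have $G_A\in\mathcal F_A$. Moreover, let $D\subset X$ be open with $A\cap\partial D=\varnothing$, and let $u\le0$ be plurisubharmonic on $D$ with $\nu_u\ge\nu_A$ there. If $\limsup_{y\to x}u(y)\le G_A(x)$ for all $x\in X\cap\partial D$, then $u\le G_A$ on $D$.*

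*Proof.* On a coordinate ball centred at $a\in A$, all members of $\mathcal F_A$ satisfy (2.1) with $\alpha=\nu_A(a)$. Hence so does the upper regularization $G_A^*$, which is plurisubharmonic. Thus $G_A^*\in\mathcal F_A$, and $G_A=G_A^*$.

The function equal to $\max\{u,G_A\}$ on $D$ and to $G_A$ elsewhere is plurisubharmonic. It belongs to $\mathcal F_A$, since each point of $A$ lies in $D$ or outside $\overline D$. It is therefore at most $G_A$. ∎

**2.2. Theorem.** *Assertions* (A), (B) *and* (C) *hold.*

*Proof.* (A) By (2.2), $G_A$ is locally bounded off $A$ and $\nu_{G_A}\le\nu_A$. Lemma 2.1 gives the opposite inequality. For maximality, let $D\Subset X\setminus A$ be open, and let $u\in\operatorname{PSH}(D)$ have upper limits at most $G_A$ on $\partial D$. Then $u\le0$ by the maximum principle, so $u\le G_A$ by Lemma 2.1.

(B) Let $v$ be a strong barrier at $p\in\partial X\setminus B$, and let $c>|f(p)|$. The function $\log(|f|/c)$ is negative near $p$ and bounded above on $X$. Hence
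$$
\log(|f|/c)+Cv\in\mathcal F_A
$$
for large $C$, and $\liminf_{x\to p}G_A(x)\ge\log(|f(p)|/c)$. Let $c$ decrease to $|f(p)|$, which is positive.

(C) Let $\Sigma$ be the singular set of the support of $A$. Each point of $A\setminus\Sigma$ is the centre of a unit coordinate polydisc in which $A$ is the divisor of $z_1^s$ for some $s\geq 1$. Applying (2.1) in the variable $z_1$ gives $G_A-s\log|z_1|\le0$ for $z_1\ne0$. This difference therefore extends plurisubharmonically across $z_1=0$. By the Lelong–Poincaré formula, $i\partial\bar\partial G_A\ge\pi[A]$ on $X\setminus\Sigma$. Both sides are positive currents on $X$, so they have measure coefficients, and $[A]$ has no mass on $\Sigma$. Hence the inequality holds on $X$. ∎

## 3. A Green function with a large set of discontinuities

Pluripolar sets have Lebesgue measure zero, so the next result disproves (D), and with it Theorem 3.9 of [7].

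**3.1. Theorem.** *Let $B=\{x\in\mathbb C^2\,;\ x_2=0\}$. There is a bounded domain $X\subset\mathbb C^2$ such that*

1. *$\partial X$ is smooth and strongly pseudoconvex except at the origin,*
2. *$X$ has a strong barrier at every boundary point, the origin included, and*
3. *$G_A$ is discontinuous at every point of a set of positive Lebesgue measure.*

The idea is to take lines in $(\zeta,w)$-space that cross the axis $w=0$ ever closer to the origin and accumulate everywhere in the cone $|w|<|\zeta|$. On these lines the Schwarz lemma pushes the Green function down to about $\log|\zeta|$. We shape the domain so that a small correction of the much larger function $\log|w/\zeta|$ is nevertheless a competitor. Passing to $z=-\log\zeta$ and adding one point at infinity provides the barriers.

The correction is a series with a dense family of logarithmic poles, the classical source of discontinuous plurisubharmonic functions. In a related example, Wikström [15] finds a B-regular domain with a positive pluriharmonic function that is not the envelope of its upper bounded plurisubharmonic minorants.

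*Proof.* **The competitor.** Let $\mathbb D$ be the unit disc, let $(s_k)_{k\ge1}$ be a dense sequence in $\mathbb D\setminus\{0\}$, and put
$$
\lambda_k=5^{-k},\qquad \ell_k(\zeta,w)=\tfrac13\big(w-s_k(\zeta-\lambda_k)\big).
$$
Then $|\ell_k|<1$ on $\mathbb D^2$ and $\ell_k(0,0)\ne0$. Choose a summable sequence $\varepsilon_k>0$ such that the negative plurisubharmonic function
$$
\psi=\sum_k\varepsilon_k\log|\ell_k|\quad\text{on }\mathbb D^2
$$
satisfies
$$
\psi(0,0)>-\infty.\tag{3.1}
$$
On $H=\{(z,w)\,;\ \operatorname{Re}z>0,\ |w|<1\}$ we write $\zeta=e^{-z}$ and define the plurisubharmonic function
$$
u(z,w)=\log|w/\zeta|+\psi(\zeta,w).
$$

We claim that $u$ is pluriharmonic near every point where $u\ge0$. At such a point $|w|>|\zeta|$ and no $\ell_k$ vanishes. Since $3|\ell_k|\ge|w|-|\zeta|-\lambda_k$ and $\lambda_k\to0$, the functions $|\ell_k|$ have a common positive lower bound near the point. The series for $\psi$ converges uniformly there, which proves the claim.

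**The domain.** Take a smooth convex function $\chi$ on $\mathbb R$ with $\chi=0$ on $(-\infty,0]$ and $\chi(1)=1$, and set $\chi(-\infty)=0$. The set $\{u<0\}$ is open, so by the claim
$$
\rho=|\zeta|^2+|w|^2+\chi(u)
$$
is smooth and strictly plurisubharmonic on $H$. By Sard's theorem it has a regular value $c\in(\frac12,1)$. Consider the connected sets
$$
W=\{(z,w)\in H\,;\ |w|<|\zeta|<\tfrac14\},\qquad
\Delta_k=\{(z,w)\in H\,;\ |\zeta|<\tfrac14,\ w=s_k(\zeta-\lambda_k)\}.
$$
On all of them $u<0$ and $\rho<\frac1{16}+\frac14<c$. Each $\Delta_k$ meets $W$, at the points where $\zeta=\lambda_k$. Hence they all lie in one component $\Omega$ of $\{\rho<c\}$. The translation $z\mapsto z+2\pi i$ preserves $\rho$ and $W$, so it preserves $\Omega$. On $\Omega$ we have
$$
u<1,\qquad |w|^2<c,\qquad \operatorname{Re}z>\beta:=-\tfrac12\log c>0 .
$$
In particular, the closure of $\Omega$ in $\mathbb C^2$ lies in $H$.

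The map $\Phi(z,w)=(1/z,w/z)$ is a holomorphic involution of $\mathbb C^*\times\mathbb C$ preserving $\{w=0\}$. Let $X=\Phi(\Omega)$. On $X$ we have $|x_2|<|x_1|<1/\beta$, so $X$ is bounded and the origin is its only boundary point with $x_1=0$. At every other boundary point, $r=\rho\circ\Phi-c$ is a smooth strictly plurisubharmonic local defining function. This proves (1).

**The barriers.** Let $p\in\partial X\setminus\{0\}$. Choose $\eta,\delta>0$ so that $r-\eta|x-p|^2$ is plurisubharmonic for $|x-p|<2\delta$. The function
$$
\max\{r-\eta|x-p|^2,\,-\eta\delta^2\}
$$
equals $-\eta\delta^2$ at points of $X$ with $\delta\le|x-p|<2\delta$. Extended by this constant, it is a strong barrier at $p$. At the origin $-\operatorname{Re}x_1$ is a strong barrier, because for $x=\Phi(z,w)\in X$,
$$
\operatorname{Re}x_1=|x_1|^2\operatorname{Re}z\ge\tfrac12\beta|x|^2 .
$$
This proves (2).

**The discontinuities.** The function $G=G_A\circ\Phi$ is the Green function of $\Omega$ with a pole along $\{w=0\}$. Now $u-1$ is negative on $\Omega$, and it is the sum of $\log|w|$ and a plurisubharmonic function. Therefore
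$$
G\ge u-1.\tag{3.2}
$$

Since $G$ is invariant under $z\mapsto z+2\pi i$, its restriction to $\Delta_k$ is a function of $\zeta$, subharmonic and nonpositive for $0<|\zeta|<\frac14$. It extends subharmonically across $\zeta=0$, and its Lelong number at $\lambda_k$ is at least $1$. After a Möbius transformation, (2.1) gives
$$
G\big(z,s_k(\zeta-\lambda_k)\big)\le\log\left|\frac{4(\zeta-\lambda_k)}{1-16\lambda_k\zeta}\right|,\qquad|\zeta|<\tfrac14 .
$$
Given $(z,w)\in W$, let $k\to\infty$ along a subsequence with $s_k\to w/\zeta$. The points on the left converge to $(z,w)$, and the right side converges to $\log|4\zeta|$. By (3.2), $G$ is therefore discontinuous at every point of the Borel set
$$
E=\{(z,w)\in W\,;\ u(z,w)-1>\log|4\zeta|\}.
$$

Suppose $E$ has measure zero. The plurisubharmonic function $u-1-\log|4\zeta|$ is then nonpositive almost everywhere on $W$, hence everywhere on $W$ by the sub-mean value inequality. Setting $w=\zeta/2$ yields
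$$
\psi(\zeta,\zeta/2)\le1+\log|8\zeta|,\qquad0<|\zeta|<\tfrac14 .
$$
Averaging over the circle $|\zeta|=t$ and letting $t\to0$ gives $\psi(0,0)=-\infty$, contrary to (3.1). So $E$ has positive measure, as does $\Phi(E)$. This proves (3). ∎

## 4. Two boundary conditions that give continuity

We embed $Y$ as a closed submanifold of some $\mathbb C^q$ and use the Euclidean distance. By the theorem of Docquier and Grauert [4], there is a holomorphic retraction $\sigma$ of a neighbourhood of $Y$ onto $Y$.

Our first substitute for (D) asks that the barriers near $B$ satisfy a uniform Hölder estimate. The subspace $B$ need not be a divisor.

**4.1. Theorem.** *Suppose that $X$ has a strong barrier $v_p$ at each $p\in\partial X\setminus B$. Suppose also that there are constants $C,\gamma>0$ and an open neighbourhood $O$ of $B$ such that*
$$
-C|x-p|^\gamma\le v_p(x)\le-|x-p|,\qquad x\in X,\quad p\in O\cap\partial X\setminus B.\tag{4.1}
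$$
*Then $G_A:X\to[-\infty,0]$ is continuous.*

A strongly pseudoconvex domain in $Y$ has a $C^2$ defining function $r$ with $r-|x|^2$ plurisubharmonic near $\overline X$. It satisfies the hypothesis with $v_p=-(|x-p|^2-r)^{1/2}$ and $\gamma=\frac12$.

The proof is Walsh's translation argument [14], with the translations damped so that they fix $A$. Perturbations of the identity that fix finitely many poles appear in the work of Błocki [1].

*Proof.* Fix a positive integer $N\ge1/\gamma$ and a number $\varepsilon>0$. For $\delta>0$, the set
$$
D=\{x\in X\,;\ \operatorname{dist}(x,\partial X)>\delta|f(x)|^N\}
$$
is open and contains $A$. We first show that, for small $\delta$,
$$
G_A\ge-\varepsilon\quad\text{on }X\setminus D.\tag{4.2}
$$

Let $L$ be a Lipschitz constant for $f$ on $\overline X$, and assume $L\delta\le\frac12$. Let $x\in X\setminus D$, and let $p$ be a nearest boundary point. Then $f(x)\neq0$ and $|f(p)-f(x)|\le L\delta|f(x)|$, so $p\notin B$. If $p\in O$, then for all $y\in X$,
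$$
\log\frac{|f(y)|}{|f(p)|}\le\frac{L|y-p|}{|f(p)|}\le-\frac{Lv_p(y)}{|f(p)|}.
$$
Thus $\log(|f|/|f(p)|)+Lv_p/|f(p)|$ belongs to $\mathcal F_A$. Since $|x-p|^\gamma\le\delta^\gamma|f(x)|$, evaluation at $x$ gives
$$
G_A(x)\ge-L\delta-2LC\delta^\gamma .
$$
If $p\notin O$, then $x$ is within $\delta$ of the compact set $\partial X\setminus O$, at each point of which $G_A$ tends to $0$ by (B). This proves (4.2), and we fix such a $\delta$.

For $1\le j\le m$ and small $h\in\mathbb C^q$, define
$$
\tau_h(x)=\sigma\big(x+f_j(x)^Nh\big),\qquad x\in X.
$$
This holomorphic map fixes each point of $A$, and $|\tau_h(x)-x|\le K|h||f(x)|^N$ with $K$ independent of $x$ and $h$. If $K|h|\le\delta$ and $x\in D$, then the path $\tau_{th}(x)$, $0\le t\le1$, cannot reach $\partial X$. Hence $\tau_h(D)\subset X$. By (4.2), Lemma 2.1 applies to $G_A\circ\tau_h-\varepsilon$ and gives
$$
G_A\circ\tau_h-\varepsilon\le G_A\quad\text{on }D.
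$$

Let $a\in X\setminus A$, and choose $j$ with $f_j(a)\ne0$. For $x$ near $a$, the vector $h=(a-x)/f_j(x)^N$ is small and $\tau_h(x)=a$. So $G_A(x)\ge G_A(a)-\varepsilon$ if $x\in D$, and the same holds by (4.2) if $x\notin D$. Thus $G_A$ is lower semicontinuous off $A$. It is upper semicontinuous on $X$ and equals $-\infty$ on $A$, so it is continuous. ∎

Our second substitute needs no barriers.

**4.2. Theorem.** *Let $B$ be the divisor of a holomorphic function $f$ on $Y$. Suppose that $(t,x)\mapsto S_t(x)$ is a holomorphic map into $Y$, defined near $\{0\}\times\overline X$ in $\mathbb C\times Y$, with $S_0=\operatorname{id}$ and $S_t(\overline X)\subset X$ for all small real $t>0$. Then $G_A-\log|f|$ extends to a continuous real-valued function on $X$.*

For a convex domain, take $S_t(x)=(1-t)x+tx_0$ with $x_0\in X$. Inward deformations were brought to this problem in [10] and [2]. The theorem contains the continuity result of [2] for convexifiable domains, without the assumptions that $X$ is B-regular and $B$ is reduced. The general theorem of [2] also allows deformations that push only a neighbourhood of $\partial X\cap B$ strictly inside, and we do not treat those.

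*Proof.* We may assume $|f|<1$ on $\overline X$. By (C) and (2.2), $G_A-\log|f|$ extends to a plurisubharmonic function $U$ with $0\le U\le-\log|f|$. It is the largest plurisubharmonic minorant of $-\log|f|$, since any such minorant $V$ has $V+\log|f|\in\mathcal F_A$. We must show that $U$ is lower semicontinuous at a given point $a\in X$.

Choose $r>0$ so small that $S_t(\overline X)\subset X$ for $0<t\le r$, and that $S_t(a)\in X$ and $|f\circ S_t|<1$ on $\overline X$ for all complex $t$ with $|t|\le r$. For $0<\delta<r$, consider the harmonic measure at $0$ of the slit disc $\{|t|<r\}\setminus[\delta,r]$, and let $\mu$ be its restriction to the slit. The remaining mass is $\theta=\frac4\pi\arctan\sqrt{\delta/r}$, which tends to $0$ with $\delta$. If $g$ is subharmonic near the closed disc and $g\le b$ on it, then
$$
g(0)\le\int g\,d\mu+\theta b.\tag{4.3}
$$

The set $Q=\{S_t(x)\,;\ \delta\le t\le r,\ x\in\overline X\}$ is compact in $X$. For $y$ near $Q$, let $\widetilde U(y)$ be the mean of $U\circ\sigma$ over the ball in $\mathbb C^q$ with centre $y$ and a small fixed radius. Then $\widetilde U$ is continuous and plurisubharmonic. The sub-mean value inequalities for $U\circ\sigma$ and $\log|f\circ\sigma|$ give
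$$
U\le\widetilde U\le-\log|f|\quad\text{on }Q.
$$

Define a continuous plurisubharmonic function on $X$ by
$$
V(x)=\int\widetilde U(S_t(x))\,d\mu(t).
$$
Inequality (4.3), with $g(t)=\log|f(S_t(x))|$ and $b=0$, shows that $V\le-\log|f|$. Hence $V\le U$. With $g(t)=U(S_t(a))$ and $b=\max_{|t|\le r}g$, it shows that $U(a)\le V(a)+\theta b$. Therefore
$$
\liminf_{x\to a}U(x)\ge V(a)\ge U(a)-\theta b .
$$
Since $b$ does not depend on $\delta$, letting $\delta\to0$ completes the proof. ∎
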